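\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\BDC}{\mathbf{D}^{\mathrm{b}}}
\newcommand{\Rc}{\RR\text{-}c}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Sol}{\mathrm{Sol}}
\renewcommand{\SS}{\mathrm{SS}}
\newcommand{\rhom}{\bfR\mathcal{H}om}
\newcommand{\rihom}{\bfR\mathcal{I}hom}
\newcommand{\indlim}{\mathop{\text{``}\varinjlim\text{''}}}
\newcommand{\conv}{\overset{+}{\otimes}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
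\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Stability of Constructibility for Ind-Sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kashiwara and Schapira conjectured that weakly $\RR$-constructible ind-sheaves
are stable under tensor product with, and internal hom from, constructible sheaves.
We disprove both assertions on every real analytic manifold of dimension at least two,
even for $\RR$-constructible ind-sheaves.
In fact, every compactly supported ind-constructible complex on a hyperplane
is the exceptional restriction of one whose micro-support lies in the union of
the zero section and the conormal bundle.
We then prove the conjecture for ind-sheaves whose approximating sheaves are
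constructible along the members of a single subanalytic family.
As an application, it holds for the tempered solution complex of every
holonomic $\D$-module, regular or not.
\end{abstract}

\section{Introduction}
We fix a field $\Bbbk$.
Manifolds are real analytic and countable at infinity, and maps between them are analytic.

The category $\I\Bbbk_X$ of ind-sheaves on a manifold $X$ was constructed by
Kashiwara and Schapira \cite{KS01} as a setting for functions with growth conditions.
We regard sheaves as ind-sheaves through the embedding $\iota_X$,
and write $\alpha$ for its left adjoint and $\beta$ for the left adjoint of $\alpha$.
Thus $\rhom=\alpha\rihom$.
Let $\BDC_{\I\Rc}(\I\Bbbk_X)$ be the category of bounded complexes whose cohomology objects
are ind-objects of compactly supported $\RR$-constructible sheaves.

In \cite[\S\,4]{KS03}, the same authors defined the micro-support $\SS(F)$ of a complex of ind-sheaves.
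Following them, we call a conic subset of $T^*X$ \emph{isotropic}
if it is contained in a conic subanalytic isotropic subset, which may be taken closed.
An object $F\in\BDC_{\I\Rc}(\I\Bbbk_X)$ is \emph{weakly $\RR$-constructible} if $\SS(F)$ is isotropic.
It is \emph{$\RR$-constructible} if, in addition,
$\rhom(G,F)\in\BDC_{\Rc}(\Bbbk_X)$ for all $G\in\BDC_{\Rc}(\Bbbk_X)$.
They made the following conjecture, which we state for $\RR$-constructible $G$.

\begin{conjecture}[{\cite[\S\,4]{KS03}; Conj.\,4.7 in the arXiv version}]\label{conj}
Let $F\in\BDC(\I\Bbbk_X)$ be weakly $\RR$-constructible and let $G\in\BDC_{\Rc}(\Bbbk_X)$.
Then $G\otimes F$ and $\rihom(G,F)$ are weakly $\RR$-constructible.
\end{conjecture}

Both objects belong to $\BDC_{\I\Rc}(\I\Bbbk_X)$, so the question concerns their micro-supports.
For sheaves it is answered by the characteristic estimates of \cite[Ch.\,VI, VIII]{KS90}.
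An example in \cite[\S\,4]{KS03} shows that these estimates do not extend to ind-sheaves.
This was one reason for introducing regular ind-sheaves,
whose functorial properties were studied by Martins \cite{Mar}.
However, by the theorem of Ito and Sakamoto \cite{IS},
the tempered solution complex $\Sol^{\rm t}_X(\M)$ of an irregular holonomic
$\D$-module is never regular.
For this complex, it is known that the micro-support is the characteristic variety \cite{KS03},
and that the ordinary sheaves $\rhom(G,\Sol^{\rm t}_X(\M))$ are constructible
(Morando \cite{Mor}; see also \cite{DK16}).
Neither statement bounds the micro-supports in Conjecture~\ref{conj},
which to our knowledge has remained open.

Our first theorem settles it.

\begin{maintheorem}\label{mainA}
Conjecture~\ref{conj} holds if $\dim X\le1$.
If $\dim X\ge2$, there are a compactly supported $\RR$-constructible ind-sheaf $F$ on $X$
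and a compact analytic arc $S\subset X$ such that neither
$\Bbbk_S\otimes F$ nor $\rihom(\Bbbk_S,F)$ is weakly $\RR$-constructible.
\end{maintheorem}

The second theorem describes the extent of the failure along a hyperplane.

\begin{maintheorem}\label{mainB}
Let $i\colon Y=\RR^d\hookrightarrow X=\RR^{d+1}$ be a linear hyperplane with $d\ge1$,
and let $H\in\BDC_{\I\Rc}(\I\Bbbk_Y)$ have compact support.
Consider the objects $F\in\BDC_{\I\Rc}(\I\Bbbk_X)$ with
$$\SS(F)\subset T^*_XX\cup T^*_YX.$$
\begin{itemize}
\item[\rm(i)] There is always such an $F$ with $i^!F\simeq H$.
\item[\rm(ii)] There is such an $F$ with $i^{-1}F\simeq H$ if and only if $\alpha H\simeq0$.
\end{itemize}
\end{maintheorem}

The constructions use regions whose boundaries become horizontal in the limit,
a device taken from the example of \cite{KS03} mentioned above.

The conjecture becomes true when the complexity of the approximating sheaves is bounded.
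We call a complex \emph{uniformly constructible} if, locally,
its cohomology objects are ind-limits of sheaves which are locally constant
along the members of one subanalytic family of partitions.
It has \emph{finite rank} if the stalks of these sheaves can be taken of bounded dimension.
See Definitions~\ref{def-class} and~\ref{def-uc}.
No condition is placed on the transition morphisms.

\begin{maintheorem}\label{mainC}
The uniformly constructible objects form a full triangulated subcategory of $\BDC(\I\Bbbk_X)$,
and so do those of finite rank.
\begin{itemize}
\item[\rm(i)]
Uniform constructibility is preserved by $\otimes$, $f^{-1}$, $f^!$,
by $\bfR f_{!!}$ when $f$ is proper on the support,
and by $G\otimes(\cdot)$ and $\rihom(G,\cdot)$ for weakly $\RR$-constructible $G\in\BDC(\Bbbk_X)$.
Finite rank is preserved as well, provided that $G$ is $\RR$-constructible.
\item[\rm(ii)]
A uniformly constructible object has isotropic micro-support.
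If it has finite rank, it is $\RR$-constructible.
\end{itemize}
\end{maintheorem}

Ito and Sakamoto \cite[\S\,3]{IS} treat a regular ind-sheaf by placing all terms
of an inductive system on one finite triangulation.
In Theorem~\ref{mainC} the triangulation is allowed to move and degenerate,
and the micro-support is controlled by a Hausdorff limit.
This covers irregular singularities.

\begin{maintheorem}\label{mainD}
Let $X$ be a complex manifold and $\M\in\BDC_{\rm hol}(\D_X)$.
Then $\Sol^{\rm t}_X(\M)$ is uniformly constructible of finite rank.
In particular, $G\otimes\Sol^{\rm t}_X(\M)$ and $\rihom(G,\Sol^{\rm t}_X(\M))$
are $\RR$-constructible for every $G\in\BDC_{\Rc}(\CC_X)$.
\end{maintheorem}

The analytic input for Theorem~\ref{mainD} is the constructibility theorem of
D'Agnolo and Kashiwara \cite{DK16}.

Section~\ref{sec2} lists the results that we use.
Section~\ref{sec3} establishes Proposition~\ref{key},
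from which Theorem~\ref{mainC} is deduced in Section~\ref{sec4}.
Section~\ref{sec5} contains the proofs of Theorems~\ref{mainA} and~\ref{mainB},
and Section~\ref{sec6} that of Theorem~\ref{mainD}.

\section{Preliminaries on Micro-Supports}\label{sec2}
Recall that $\I\Bbbk_X=\Ind(\Mod^c(\Bbbk_X))$,
where $\Mod^c(\Bbbk_X)$ consists of the sheaves with compact support.
The functors $\alpha$ and $\beta$ are exact and commute with inductive limits,
and $\alpha$ commutes with $\otimes$, $f^{-1}$ and proper direct images \cite{KS01}.

Let $J(F)$ be the functor $\Hom(\cdot,F)$ on $\BDC(\Mod^c(\Bbbk_X))$.
We say that $F\in\BDC(\I\Bbbk_X)$ is \emph{presented} by a small filtrant system $(F_j)$
in some $\bfD^{[a,b]}(\Bbbk_X)$ if $J(F)\simeq\indlim J(F_j)$.
A cofinal subsystem then presents $F$ too.
The next two facts are in \cite[\S\,3]{KS03} and \cite[\S\,2.3]{KSIW}.
\begin{itemize}
\item[(J1)]
An ind-limit of sheaves is presented by its terms.
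If $(F_j)$ presents $F$, then $H^qF\simeq\indlim H^qF_j$, and
$\Hom(G,F)\simeq\varinjlim\Hom(G,F_j)$ for compactly supported $G\in\BDC(\Bbbk_X)$.
\item[(J2)]
Suppose that $(F_j)$ presents $F$, and let $G\in\BDC(\Bbbk_X)$.
Then $G\otimes F$, $\rihom(G,F)$, $f^{-1}F$ and $f^!F$ are presented by
$G\otimes F_j$, $\rhom(G,F_j)$, $f^{-1}F_j$ and $f^!F_j$.
If $f$ is proper on the support of each $F_j$, then $\bfR f_{!!}F$ is presented by $\bfR f_!F_j$.
\end{itemize}
From \cite[\S\,4]{KS03} we need the following properties.
\begin{itemize}
\item[(S1)]
The micro-support is closed, conic and local on $X$.
It satisfies the triangle inequality, and $\SS(\alpha F)\subset\SS(F)$.
\item[(S2)]
Let $W\subset X$ be open and $\Lambda\subset T^*W$ be closed and conic.
If $(F_j)$ presents $F$ and $\SS(F_j|_W)\subset\Lambda$ for all $j$,
then $\SS(F|_W)\subset\Lambda$.
\item[(S3)]
A point outside $\SS(F)$ has a conic open neighborhood $\Omega$ with the following property:
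$\Hom(G,F)=0$ whenever $G\in\BDC(\Bbbk_X)$ has compact support in the projection of $\Omega$
and $\SS(G)\subset\Omega\cup T^*_XX$.
\end{itemize}

Write $(x,t;\xi,\tau)$ for the coordinates on $T^*(\RR^d\times\RR)$.
If $\varphi$ is a $c$-Lipschitz function, then \cite[\S\,5.3]{KS90} gives
\begin{equation}\label{epi}
\SS(\Bbbk_{\{t\ge\varphi(x)\}})\subset\{|\xi|\le c\tau\},\qquad
\SS(\Bbbk_{\{t>\varphi(x)\}})\subset\{|\xi|\le -c\tau\}.
\end{equation}

We embed each manifold as a closed analytic submanifold of a Euclidean space.
Its relatively compact subanalytic subsets are then its bounded definable subsets
for the o-minimal structure $\RR_{\rm an}$.
We use cell decomposition, definable choice, triangulation and
Hardt's triviality theorem as in \cite{vdD}.
We also use the following theorem,
which goes back to Br\"ocker in the semialgebraic case and to Marker and Steinhorn in general.

\begin{theorem}[see \cite{LS}]\label{hausdorff}
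A Hausdorff limit of a sequence of compact fibers of a bounded definable family is definable.
\end{theorem}

\section{Key Result for Theorem \ref{mainC}}\label{sec3}
For $A\subset X\times\RR^m$ and $p\in\RR^m$, let $A_p\subset X$ be the fiber of $A$ over $p$.

\begin{definition}\label{def-class}
Let $A_1,\dots,A_s$ be relatively compact subanalytic subsets of $X\times\RR^m$.
An object $F\in\BDC(\Bbbk_X)$ is \emph{adapted at $p\in\RR^m$}
if its cohomology sheaves are locally constant on each $A_{\nu,p}$
and have zero stalks outside $\bigcup_\nu A_{\nu,p}$.

A class $\calC$ of objects of some $\bfD^{[a,b]}(\Bbbk_X)$ is \emph{uniform}
if the $A_\nu$ can be chosen so that each $F\in\calC$ is adapted at some $p$.
It has \emph{finite rank} if $\dim H^q(F)_x$ is bounded independently of $F\in\calC$, $q$ and $x$.

An ind-sheaf is \emph{uniform} (of finite rank) if it belongs to $\Ind(\calC)$
for a uniform class $\calC$ of sheaves (of finite rank),
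regarded as a full subcategory of $\Mod^c(\Bbbk_X)$.
\end{definition}

\begin{proposition}\label{key}
The micro-support of a uniform ind-sheaf is isotropic.
\end{proposition}

The proof rests on two lemmas.
Fix an analytic Riemannian metric, and let $S^*X$ be the unit cosphere bundle.
A subset of $S^*X$ is called isotropic if the cone over it is isotropic.

\begin{lemma}\label{lem-family}
Given $A_1,\dots,A_s$, there is a relatively compact subanalytic set
$\Sigma\subset S^*X\times\RR^m$ whose fibers $\Sigma_p$ are compact and isotropic, such that
$$\SS(F)\cap S^*X\subset\Sigma_p\qquad\text{for every sheaf $F$ adapted at $p$.}$$
\end{lemma}

\begin{lemma}\label{lem-limit}
For such a set $\Sigma$, every Hausdorff limit of fibers $\Sigma_p$ is subanalytic and isotropic.
\end{lemma}

We first deduce the proposition.

\begin{proof}[Proof of Proposition \ref{key}]
Write $F=\indlim_{j\in I}F_j$, with $F_j$ adapted at $p_j$.
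Every small filtrant category receives a cofinal functor from a directed set,
so we may assume that $I$ is a directed set.
Choose an ultrafilter on $I$ containing all the sets $\{j\mid j\ge j_0\}$.

The $\Sigma_p$ lie in a fixed compact set.
The closed subsets of that set form a compact metric space, in which the empty set is isolated.
Let $\Sigma_\infty$ be the limit of $\Sigma_{p_j}$ along the ultrafilter.
For $\delta>0$, let $I_\delta$ be the set of $j$ such that $\Sigma_{p_j}$
lies in the closed $\delta$-neighborhood of $\Sigma_\infty$.
It belongs to the ultrafilter, so it is cofinal in $I$.
By (S2), applied to $(F_j)_{j\in I_\delta}$,
the set $\SS(F)\cap S^*X$ lies in the same neighborhood.
As $\delta$ is arbitrary, $\SS(F)\cap S^*X\subset\Sigma_\infty$.
Lemma~\ref{lem-limit} completes the proof.
\end{proof}

Before proving the lemmas, we fix some notation.
Choose a compact subanalytic set $K\subset X$ and a compact cube $P\subset\RR^m$
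such that the interior of $K\times P$ contains every $\overline{A_\nu}$.
By Hardt's theorem, $P$ is a finite disjoint union of cells $P_\mu$,
with base points $p_\mu$ and definable homeomorphisms over $P_\mu$
\begin{equation}\label{hardt}
h_\mu\colon K\times P_\mu\to K\times P_\mu,\qquad
h_\mu(A_{\nu,p_\mu}\times P_\mu)=A_\nu\cap(K\times P_\mu)\quad\text{for all }\nu.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem-family}]
Let $F$ be adapted at $p\in P_\mu$.
The trivialization \eqref{hardt} gives a retraction $K\times P_\mu\to K\times\{p\}$.
Pull $F$ back by it, and extend by zero to a sheaf $\widetilde F$ on $X\times\RR^m$.
This sheaf is locally constant on each $A_\nu\cap(K\times P_\mu)$ and vanishes elsewhere.
By \cite[Thm.\,8.3.20, Prop.\,8.4.1]{KS90}, there is a closed conic subanalytic isotropic set
$\Lambda_\mu$ over $K\times P$, independent of $F$ and of $p\in P_\mu$,
which contains $\SS(\widetilde F)$.

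Let $e_p(x)=(x,p)$. Since $F\simeq e_p^{-1}\widetilde F$,
we have $\SS(F)\subset e_p^{\#}\Lambda_\mu$ by \cite[Cor.\,6.4.4]{KS90}.
The set $e_p^{\#}\Lambda_\mu$ is closed, conic and isotropic by \cite[Cor.\,8.3.18]{KS90}.
It consists of the $(x;\xi)$ such that, for every $\delta>0$,
some $(x',p';\xi',\eta')\in\Lambda_\mu$ satisfies
$$\mathrm{dist}\bigl((x';\xi'),(x;\xi)\bigr)<\delta,\qquad
|p'-p|<\delta,\qquad |p'-p|\,|\eta'|<\delta;$$
see \cite[\S\,6.2]{KS90}.
The set $\Lambda_\mu$ is definable, being conic and subanalytic over a compact set.
Hence this condition is definable in $(x,\xi,p)$.
Set $\Sigma_p=S^*X\cap e_p^{\#}\Lambda_\mu$ for $p\in P_\mu$,
and $\Sigma_p=\emptyset$ for $p\notin P$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-limit}]
Let $\Sigma_\infty\neq\emptyset$ be a Hausdorff limit of fibers.
It is definable by Theorem~\ref{hausdorff}.
Definable choice therefore gives a definable map $\varepsilon\mapsto p(\varepsilon)$
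such that $\Sigma_{p(\varepsilon)}$ is at Hausdorff distance less than $\varepsilon$ from $\Sigma_\infty$.

Let $\theta$ be the Liouville form, and let $\gamma\colon[0,1]\to\Sigma_\infty$ be an analytic arc.
It suffices to prove that $\gamma^*\theta=0$.
Choose a definable map $(u,\varepsilon)\mapsto\gamma_\varepsilon(u)\in\Sigma_{p(\varepsilon)}$
with $|\gamma_\varepsilon(u)-\gamma(u)|<\varepsilon$.
By cell decomposition, all but finitely many points of $[0,1]$ lie in an open interval $V$
such that this map is of class $C^1$ on $V\times(0,\varepsilon_0)$ for some $\varepsilon_0>0$.
Subanalytic subsets of an isotropic set are isotropic,
so $\gamma_\varepsilon^*\theta=0$ on $V$.

The coordinates of $\gamma_\varepsilon|_V$ are bounded,
and their numbers of intervals of monotonicity are bounded independently of $\varepsilon$.
Thus these arcs have bounded length, and they converge uniformly to $\gamma|_V$.
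For every compact interval $V'\subset V$ it follows that
$$\int_{V'}\gamma^*\theta=\lim_{\varepsilon\to0}\int_{V'}\gamma_\varepsilon^*\theta=0.$$
So $\gamma^*\theta$ vanishes outside a finite set, and hence everywhere.
\end{proof}

\section{Proof of Theorem \ref{mainC} and its Consequences}\label{sec4}
We begin with the operations on uniform classes.

\begin{lemma}\label{lem-operations}
Let $F$ and $F'$ run over uniform classes on $X$.
Then each of the following runs over a uniform class,
of finite rank if the given classes have finite rank:
\begin{itemize}
\item[\rm(a)] $H^qF$, $F\otimes F'$, $\rhom(F,F')$, and the cones of all morphisms $F\to F'$;
\item[\rm(b)] $\bfR f_*F$, for a fixed map $f\colon X\to X'$;
\item[\rm(c)] $\Bbbk_Z\otimes g^{-1}F$, for a fixed map $g\colon X'\to X$
and a fixed relatively compact locally closed subanalytic set $Z\subset X'$.
\end{itemize}
\end{lemma}

\begin{proof}
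(a) By taking the product of the two parameter spaces,
we may use one list of sets $A_\nu$ and assume that $F$ and $F'$ are adapted at the same $p$.
For each $\mu$, triangulate $K$ compatibly with the sets $A_{\nu,p_\mu}$,
and transport the triangulation by \eqref{hardt}.
This gives triangulations $\calT_p$ of $K$, for $p\in P$, of finitely many combinatorial types.
Their open simplices are the fibers of the finitely many definable sets $h_\mu(\sigma\times P_\mu)$.

The cohomology sheaves of $F$ and $F'$ are constant on the open simplices of $\calT_p$.
This property is preserved by $H^q$, cones and $\otimes$.
It is also preserved by $\rhom$.
Indeed, near a point of an open simplex $\sigma$, the polyhedron is the product of
a ball in $\sigma$ with the cone over the link, and both complexes are pulled back from that cone.
The cohomological amplitudes remain bounded.
In the case of finite rank, $F$ and $F'$ are iterated extensions of
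a bounded number of shifts of sheaves $\Bbbk_\sigma$.
Up to homeomorphism only finitely many complexes $\rhom(\Bbbk_\sigma,\Bbbk_{\sigma'})$ occur,
and each is constructible. This bounds the ranks.

(b) Apply Hardt's theorem to $f\times\mathrm{id}\colon K\times P\to f(K)\times P$ and the sets $A_\nu$.
We obtain a finite definable partition of the target into sets $B_\lambda$,
over each of which the map and the $A_\nu$ are trivial, with compact fiber $K_\lambda$.
Triangulate each $K_\lambda$ compatibly with the traces of the $A_\nu$.
Apply the construction in (a) to the $B_\lambda$, obtaining triangulations $\calT'_p$ in $X'$.

Let $F$ be adapted at $p$, and let $\sigma'\subset B_{\lambda,p}$ be an open simplex of $\calT'_p$.
On $K\cap f^{-1}(\sigma')\simeq K_\lambda\times\sigma'$,
the complex $F$ is an iterated extension of shifts of constant sheaves
on the sets $\sigma\times\sigma'$, extended by zero,
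where $\sigma$ is a simplex of $K_\lambda$.
By proper base change, $\bfR f_*F$ has constant cohomology on $\sigma'$.
Its total rank is at most the number of simplices of $K_\lambda$
times the largest total rank of a stalk of $F$.

(c) Use the sets $\{(x',p)\mid x'\in Z,\ (g(x'),p)\in A_\nu\}$.
\end{proof}

\begin{lemma}\label{lem-serre}
Uniform ind-sheaves are stable under tensor products, kernels, cokernels and extensions.
The same holds for those of finite rank.
\end{lemma}

\begin{proof}
Tensor products commute with ind-limits.
A morphism between objects of $\Ind(\calC')$ and $\Ind(\calC'')$ is an ind-limit
of morphisms between objects of $\calC'$ and $\calC''$ \cite[Ch.\,6]{KS06}.
So the first three cases follow from Lemma~\ref{lem-operations}(a).

Let $0\to F'\to F\to F''\to0$ be exact, with $F'=\indlim F'_j$ in $\Ind(\calC')$
and $F''=\indlim F''_l$ in $\Ind(\calC'')$.
The class $\calC$ of extensions of objects of $\calC''$ by objects of $\calC'$
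is uniform by Lemma~\ref{lem-operations}(a).
We claim that $F\in\Ind(\calC)$.
We have $F=\indlim F\times_{F''}F''_l$,
and $\Ind(\calC)$ is closed under small filtrant inductive limits.
So we may assume that $F''\in\calC''$.
Choose $G\in\Mod^c(\Bbbk_X)$ and $G\to F$ such that $G\to F''$ is an epimorphism,
and let $G'$ be the kernel of the latter.
The morphism $G'\to F'$ factors through some $F'_{j_0}$.
The push-outs $G\sqcup_{G'}F'_j$, indexed by the morphisms $j_0\to j$,
belong to $\calC$, and their ind-limit is $F$.
\end{proof}

\begin{definition}\label{def-uc}
An object $F\in\BDC(\I\Bbbk_X)$ is \emph{uniformly constructible} (of finite rank)
if $\Bbbk_Z\otimes H^qF$ is uniform (of finite rank) for every $q$
and every relatively compact locally closed subanalytic set $Z\subset X$.
\end{definition}

It is enough to check this for one compact subanalytic neighborhood of each point.
Indeed, $\overline Z$ is covered by finitely many such neighborhoods $K_l$.
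Then $\Bbbk_Z$ is an iterated extension of sheaves $\Bbbk_{Z_l}$
with $Z_l\subset K_l$ locally closed and subanalytic, and Lemma~\ref{lem-serre} applies.
Weakly $\RR$-constructible complexes of sheaves are uniformly constructible,
and $\RR$-constructible ones have finite rank.

\begin{proof}[Proof of Theorem \ref{mainC}]
The two subcategories are triangulated by Lemma~\ref{lem-serre}.

(i) Consider first the operations other than $f^!$.
The restriction of the result to a neighborhood of a compact set
is unchanged if the arguments are tensored with $\Bbbk_K$,
for a sufficiently large compact subanalytic $K$.
For $\bfR f_{!!}$ this uses properness on the support.
By truncation, we may thus assume that the arguments are uniform ind-sheaves
and that $G$ has compact support.
The assertion then follows from (J1), (J2) and Lemmas~\ref{lem-operations} and~\ref{lem-serre}.

For $f^!$, factor $f$ as its graph embedding $e$, with image $\Gamma$, followed by a projection $p$.
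Then $e^!\simeq e^{-1}\rihom(\Bbbk_\Gamma,\cdot)$,
and $p^!$ differs from $p^{-1}$ by a shift and an orientation sheaf.

(ii) By Proposition~\ref{key} and (S1), $\SS(F)$ is isotropic over every compact subanalytic set.
A locally finite covering of $X$ by such sets shows that $\SS(F)$ is isotropic.

Suppose that $F$ has finite rank.
Then $F\in\BDC_{\I\Rc}(\I\Bbbk_X)$, because $H^qF$ is the ind-limit of the $\Bbbk_U\otimes H^qF$
over the relatively compact subanalytic open sets $U$.
Let $G\in\BDC_{\Rc}(\Bbbk_X)$.
By (i), $F'=\rihom(G,F)$ is uniformly constructible of finite rank.
Thus $\rhom(G,F)=\alpha F'$ has isotropic micro-support by (S1),
and is weakly $\RR$-constructible by \cite[Thm.\,8.4.2]{KS90}.
Each stalk of $H^q(\alpha F')$ is a filtrant inductive limit of vector spaces of bounded dimension,
so it is finite-dimensional.
Hence $\rhom(G,F)$ is $\RR$-constructible.
\end{proof}

\begin{corollary}
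Conjecture~\ref{conj} holds for every uniformly constructible $F\in\BDC_{\I\Rc}(\I\Bbbk_X)$.
These objects include the weakly $\RR$-constructible ones which are regular in the sense of \cite{KS03}.
\end{corollary}

\begin{proof}
The first statement follows from Theorem~\ref{mainC}.
Let $F$ be regular along a closed conic subanalytic isotropic set at $(x;0)$.
By \cite[Lem.\,2.2 and the proof of Lem.\,3.3]{IS},
$x$ has a compact subanalytic neighborhood $K$ with a finite triangulation such that
each $\Bbbk_K\otimes H^qF$ is an ind-limit of sheaves supported in $K$ and constant on its open simplices.
This is Definition~\ref{def-class} with $m=0$.
\end{proof}

\begin{corollary}\label{cor-bound}
Let $F$ be uniformly constructible of finite rank, and let $\calC$ be a uniform class of finite rank.
Then $\sum_q\dim\Hom(G,F[q])$ is bounded independently of $G\in\calC$.
\end{corollary}

\begin{proof}
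The objects of $\calC$ are supported in a fixed compact set.
As above, we may therefore assume that $F=\indlim F_j$ is uniform of finite rank.
By Lemma~\ref{lem-operations}(a) and (b), with $X'$ a point,
the total dimension of the cohomology of $\bfR\Hom(G,F_j)$ is bounded independently of $G$ and $j$.
The bound passes to the inductive limit in (J1).
\end{proof}

\section{Proofs of Theorems \ref{mainA} and \ref{mainB}}\label{sec5}
Let $X=\RR^d\times\RR$, and let $i\colon Y\hookrightarrow X$ be the hyperplane $\{t=0\}$.
For $\varepsilon>0$, set
\begin{align*}
U_\varepsilon&=\{t>\varepsilon|x|\},\\
Z_\varepsilon&=\{0\le t<|x|^2,\ |x|+\sqrt{|x|^2-t}\le\varepsilon\},\\
Z'_\varepsilon&=\{\min(x,0)^2<t\le\varepsilon(\varepsilon-x)\}\qquad(\text{only for }d=1).
\end{align*}
For $\varepsilon'<\varepsilon$, the set $U_\varepsilon$ is open in $U_{\varepsilon'}$,
while $Z_{\varepsilon'}$ is closed in $Z_\varepsilon$ and $Z'_{\varepsilon'}$ is closed in $Z'_\varepsilon$.
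Letting $\varepsilon\to0$, we obtain ind-sheaves
$$Q=\indlim\Bbbk_{U_\varepsilon},\qquad
L=\indlim\Bbbk_{Z_\varepsilon},\qquad
L'=\indlim\Bbbk_{Z'_\varepsilon}.$$
We also use $E=\indlim\Bbbk_{(0,\varepsilon]}$ on $\RR$.
The sets $Z_\varepsilon$, $Z'_\varepsilon$ and $(0,\varepsilon]$
shrink to the origin without containing it.
So $L$, $L'$ and $E$ are supported at the origin, and
\begin{equation}\label{alphazero}
\alpha L=0,\qquad\alpha L'=0,\qquad\alpha E=0.
\end{equation}

\begin{lemma}\label{lem-kernels}
The micro-supports of $\Bbbk_{U_\varepsilon}$, $\Bbbk_{Z_\varepsilon}$ and $\Bbbk_{Z'_\varepsilon}$
lie in $\{|\xi|\le4\varepsilon|\tau|\}$. Moreover,
$$i^!Q\simeq\Bbbk_{\{0\}}[-d-1],\quad
i^{-1}L\simeq\indlim\Bbbk_{\{0<|x|\le\varepsilon\}},\quad
i^!L\simeq0,\quad
i^!L'\simeq E[-1].$$
\end{lemma}

\begin{proof}
Let $\mathrm D$ denote Verdier duality.
For an open convex set $U\subset X$ we have $\Bbbk_U\simeq\mathrm D_X\Bbbk_{\overline U}[-d-1]$.
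Hence
\begin{equation}\label{dual}
i^!\Bbbk_U\simeq\mathrm D_Y(\Bbbk_{\overline U\cap Y})[-d-1],
\end{equation}
compatibly with inclusions of such sets.
As $\overline{U_\varepsilon}\cap Y=\{0\}$,
the assertions about $Q$ follow from \eqref{epi}, \eqref{dual} and (J2).

Define a convex function by
$$\varphi_\varepsilon(x)=
\begin{cases}
0&\text{if }|x|\le\varepsilon/2,\\
2\varepsilon|x|-\varepsilon^2&\text{if }\varepsilon/2\le|x|\le\varepsilon,\\
|x|^2&\text{if }\varepsilon\le|x|.
\end{cases}$$
Then $Z_\varepsilon=\{\varphi_\varepsilon(x)\le t<|x|^2\}$, and there is an exact sequence
$$0\to\Bbbk_{Z_\varepsilon}\to\Bbbk_{\{t\ge\varphi_\varepsilon\}}\to\Bbbk_{\{t\ge|x|^2\}}\to0.$$
The support of $\Bbbk_{Z_\varepsilon}$ lies over $\{|x|<2\varepsilon\}$,
where both functions are $4\varepsilon$-Lipschitz.
So \eqref{epi} gives $\SS(\Bbbk_{Z_\varepsilon})\subset\{|\xi|\le4\varepsilon\tau\}$.
In particular $-dt$ is not in this micro-support.
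Since the support lies in $\{t\ge0\}$, we get
$i^!\Bbbk_{Z_\varepsilon}\simeq i^{-1}\bfR\Gamma_{\{t\le0\}}\Bbbk_{Z_\varepsilon}\simeq0$.
The formula for $i^{-1}L$ holds because $Z_\varepsilon\cap Y=\{0<|x|\le\varepsilon/2\}$.

Finally let $d=1$, and put $\psi=\min(x,0)^2$ and
$\psi_\varepsilon=\max(\psi,\varepsilon(\varepsilon-x))$.
These functions are convex, and
$$0\to\Bbbk_{\{t>\psi_\varepsilon\}}\to\Bbbk_{\{t>\psi\}}\to\Bbbk_{Z'_\varepsilon}\to0$$
is exact.
The support of $\Bbbk_{Z'_\varepsilon}$ again lies over $\{|x|<2\varepsilon\}$,
so the bound on its micro-support follows from \eqref{epi}.
The zero sets of $\psi_\varepsilon$ and $\psi$ are $[\varepsilon,\infty)$ and $[0,\infty)$.
By \eqref{dual}, the functor $i^![1]$ takes the first arrow to the inclusion
$\Bbbk_{(\varepsilon,\infty)}\to\Bbbk_{(0,\infty)}$.
Thus $i^!\Bbbk_{Z'_\varepsilon}\simeq\Bbbk_{(0,\varepsilon]}[-1]$,
compatibly with the transition morphisms.
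\end{proof}

\begin{proof}[Proof of Theorem \ref{mainA}]
The case $\dim X=0$ is trivial. Let $\dim X=1$.
Outside a closed discrete set, $\SS(F)$ lies in the zero section and $G$ has locally constant cohomology.
There, $G\otimes F$ and $\rihom(G,F)$ are locally finite direct sums of shifts of $F$.
Their micro-supports therefore lie in the union of the zero section
and a locally finite set of cotangent fibers.

For $\dim X\ge2$ we proceed in three steps.

\smallskip
\emph{Step 1: an $\RR$-constructible ind-sheaf on the plane.}
Take $d=1$. Let $N_l$ be the translate of $L\oplus L'$ to the point $z_l=(1/l,0)$, and set
$$N=\bigoplus_{l\ge1}N_l,$$
the sum being taken in $\I\Bbbk_{\RR^2}$.
It is the ind-limit of finite sums of translates of $\Bbbk_{Z_\varepsilon}\oplus\Bbbk_{Z'_\varepsilon}$.
So it is ind-constructible and is supported in $[0,1]\times\{0\}$.
By Lemma~\ref{lem-kernels} and (S2), we have $\SS(N)\subset T^*_Y\RR^2$.

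Let $G\in\BDC_{\Rc}(\Bbbk_{\RR^2})$. By (J1) and (J2),
$$H^q\rhom(G,N)\simeq\bigoplus_lH^q\rhom(G,N_l).$$
The sets $Z_\varepsilon$ and $Z'_\varepsilon$ form semialgebraic families.
Thus each $N_l$ is uniform of finite rank,
and $\rhom(G,N_l)$ is $\RR$-constructible by Theorem~\ref{mainC}.
It is supported at $z_l$. We show that it vanishes for all but finitely many $l$.

Choose a subanalytic stratification adapted to $G$ and $Y$.
For all but finitely many $l$, the point $z_l$ lies on a one-dimensional stratum.
On a small disc around such a point,
$G$ belongs to the triangulated category generated by
$\Bbbk_{\RR^2}$, $\Bbbk_{\{t<0\}}$ and $\Bbbk_Y$.
The functor $\rhom(\cdot,N_l)$ kills the first of these by \eqref{alphazero}.
It kills the second by (J2), because $Z_\varepsilon$ and $Z'_\varepsilon$ do not meet $\{t<0\}$.
It kills the third because $\alpha\,i^!(L\oplus L')\simeq\alpha E[-1]\simeq0$.
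Hence $\rhom(G,N)$ is $\RR$-constructible, and so is $N$.

\smallskip
\emph{Step 2: passage to $X$.}
Choose an analytic chart of $X$ isomorphic to $\RR^n$,
with coordinates $(x,y)\in\RR\times\RR^{n-1}$.
Let $e\colon\RR^2\to\RR^n$ be the embedding $e(x,t)=(x,t,0,\dots,0)$.
Let $F$ be $e_*N$, extended by zero to $X$, and let $S$ be the segment $[-1,2]$ of the $x$-axis.
By (J2) and (S2), $\SS(F)$ lies in the conormal bundle of the $x$-axis over $[0,1]$.
In the chart we have $\rhom(G,F)\simeq e_*\rhom(e^{-1}G,N)$.
So $F$ is $\RR$-constructible with compact support.

Let $E_l$ be the translate of $E$ to the point $1/l$ of the $x$-axis, regarded as an ind-sheaf on $X$.
The objects $\Bbbk_S\otimes F$ and $\rihom(\Bbbk_S,F)$
are the direct images of $i^{-1}N$ and $i^!N$.
By Lemma~\ref{lem-kernels}, every $E_l$ is a direct summand
of $\Bbbk_S\otimes F$ and of $\rihom(\Bbbk_S,F)[1]$.
Let $F'$ be either of these two objects.

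\smallskip
\emph{Step 3: the micro-support of $F'$.}
Fix $l$. For $\delta>0$, let $G_\delta$ be the constant sheaf on
$$\{(x,y)\mid-\delta(\delta-|y|)<x-1/l\le0\},$$
extended by zero.
It is the kernel of
$\Bbbk_{\{x\le1/l\}}\to\Bbbk_{\{x\le1/l-\delta\max(\delta-|y|,0)\}}$.
By \eqref{epi}, the covectors $\xi\,dx+\eta\,dy$ in its micro-support satisfy $|\eta|\le-\delta\xi$.
Its support is compact and shrinks to $(1/l,0)$ as $\delta\to0$.

By adjunction and (J1),
$$\Hom(G_\delta,E_l[1])\simeq
\varinjlim_{\varepsilon\to0}\mathrm{Ext}^1(\Bbbk_{(-\delta^2,0]},\Bbbk_{(0,\varepsilon]}).$$
The non-split sequences
$0\to\Bbbk_{(0,\varepsilon]}\to\Bbbk_{(-\delta^2,\varepsilon]}\to\Bbbk_{(-\delta^2,0]}\to0$
are compatible with the transition morphisms.
So this group is nonzero, and $\Hom(G_\delta[-1],F')\ne0$ for every $\delta$.
By (S3),
$$((1/l,0);-dx)\in\SS(F')\qquad\text{for every }l\ge1.$$

Suppose that a subanalytic isotropic set $\Lambda$ contains $\SS(F')$.
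The subanalytic set $\{x\in[0,1]\mid((x,0);-dx)\in\Lambda\}$ is infinite,
so it contains an interval.
The Liouville form restricts to $-dx\neq0$ on the corresponding arc in $\Lambda$.
This is a contradiction.
\end{proof}

For Theorem~\ref{mainB} we use $Q$ and $L$ as convolution kernels.
Let $s\colon X\times Y\to X$ and $s_0\colon Y\times Y\to Y$ be the addition maps.
Set $B=\indlim\Bbbk_{\{|x|\le\varepsilon\}}$ on $Y$, and define
$$Q*H=\bfR s_{!!}(Q\boxtimes H),\quad
L*H=\bfR s_{!!}(L\boxtimes H),\quad
B*H=\bfR s_{0!!}(B\boxtimes H).$$

\begin{lemma}\label{lem-ball}
If $H\in\BDC_{\I\Rc}(\I\Bbbk_Y)$ has compact support, then $B*H\simeq\beta\alpha H$.
\end{lemma}

\begin{proof}
Since $\alpha B\simeq\Bbbk_{\{0\}}$, we have $\alpha(B*H)\simeq\alpha H$.
It remains to show that the counit $\beta\alpha(B*H)\to B*H$ is an isomorphism.
Both sides are triangulated in $H$, and their cohomology commutes with ind-limits.
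So we may assume that $H=\Bbbk_C$ with $C$ compact and subanalytic.

Then $B*H$ is presented by complexes whose stalks at $x$ are
$\bfR\Gamma(C\cap\overline B_\varepsilon(x);\Bbbk)$,
where $\overline B_\varepsilon(x)$ is the closed ball.
Their $H^0$ contains $\Bbbk_{C_\varepsilon}$,
where $C_\varepsilon$ is the closed $\varepsilon$-neighborhood of $C$.
The set $C$ is compact and locally contractible.
Hence for every $\varepsilon$ there is $\varepsilon'<\varepsilon$ such that the inclusion
$C\cap\overline B_{\varepsilon'}(x)\to C\cap\overline B_\varepsilon(x)$
is null-homotopic for all $x\in C_{\varepsilon'}$.
The transition morphism from $\varepsilon$ to $\varepsilon'$ therefore vanishes
on the higher cohomology sheaves and on $H^0/\Bbbk_{C_\varepsilon}$.
Thus $B*\Bbbk_C\simeq\indlim\Bbbk_{C_\varepsilon}$, which is $\beta\Bbbk_C$ \cite[\S\,3.3]{KS01}.
The counit is an isomorphism on the image of $\beta$.
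\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}]
We first show that $Q*H$ and $L*H$ belong to $\BDC_{\I\Rc}(\I\Bbbk_X)$
and have micro-support in $T^*_XX\cup T^*_YX$.
By truncation, we may assume that $H=\indlim H_j$,
where the $H_j$ are constructible sheaves supported in a fixed compact set $C$.
The two objects are presented by the constructible complexes
$$\bfR s_!(\Bbbk_{U_\varepsilon}\boxtimes H_j),\qquad
\bfR s_!(\Bbbk_{Z_\varepsilon}\boxtimes H_j).$$
The map $s$ is proper on $X\times C$.
By Lemma~\ref{lem-kernels} and \cite[Props.\,5.4.1, 5.4.4]{KS90},
these complexes have micro-support in $\{|\xi|\le4\varepsilon|\tau|\}$.
So the micro-supports of $Q*H$ and $L*H$ lie in $\{\xi=0\}$, by (S2).

Let $W$ be an open ball whose closure does not meet $Y$.
For small $\varepsilon$, the set $W-C$ does not meet $Z_\varepsilon$,
and it is either contained in $U_\varepsilon$ or disjoint from it.
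The complexes above are then constant on $W$, for all $j$.
By (S2) again, both micro-supports lie in the zero section over $X\setminus Y$.
This proves the required bound.

(i) The natural morphism $i^!Q\boxtimes H\to(i\times\mathrm{id})^!(Q\boxtimes H)$ is an isomorphism.
Indeed, truncation, (J1) and (J2) reduce this to constructible sheaves,
for which it is Verdier dual to the formula for $i^{-1}$.
Base change and Lemma~\ref{lem-kernels} now give
$$i^!(Q*H)\simeq\bfR s_{0!!}(i^!Q\boxtimes H)\simeq H[-d-1].$$
Take $F=(Q*H)[d+1]$.

(ii) Suppose that $\alpha H\simeq0$.
By Lemma~\ref{lem-kernels}, the sequence $0\to i^{-1}L\to B\to\Bbbk_{\{0\}}\to0$ is exact.
By base change it gives a distinguished triangle
$$i^{-1}(L*H)\to B*H\to H\xrightarrow{\ +1\ }.$$
The middle term vanishes by Lemma~\ref{lem-ball}. Take $F=(L*H)[1]$.

Conversely, suppose that $F$ exists.
Then $\SS(\alpha F)\subset T^*_XX\cup T^*_YX$ by (S1).
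By \cite[Prop.\,8.4.1]{KS90}, $\alpha H\simeq i^{-1}\alpha F$ has locally constant cohomology on $\RR^d$.
Its support is compact, so it is zero.
\end{proof}

\section{Applications to Holonomic $\D$-Modules}\label{sec6}
Now let $X$ be a complex manifold and $\Bbbk=\CC$.
Let $\mathsf P=\RR\cup\{\infty\}$ be the real projective line,
and let $\pi\colon X\times\mathsf P\to X$ and
$q_1,q_2,q_3\colon X\times\mathsf P^3\to X\times\mathsf P$ be the projections.
Conditions on the variable $t$ refer to $t\in\RR$.
The convolution in $t$ is
$$F_1\conv F_2=\bfR q_{3!!}\bigl(\CC_{\{t_3=t_1+t_2\}}\otimes q_1^{-1}F_1\otimes q_2^{-1}F_2\bigr).$$

We use two facts about the enhanced solution complex $\Sol^{\rm E}_X(\M)$
of $\M\in\BDC_{\rm hol}(\D_X)$.
First, it is $\RR$-constructible as an enhanced ind-sheaf \cite[\S\,9.3]{DK16}.
This means that, locally on $X$, it is represented by
\begin{equation}\label{enh}
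\Bigl(\indlim_{a\to+\infty}\CC_{\{t\ge a\}}\Bigr)\conv\mathcal F
\qquad\text{for some }\mathcal F\in\BDC_{\Rc}(\CC_{X\times\mathsf P}).
\end{equation}
Second, the isomorphism
$\mathcal{I}hom^{\rm E}(\CC^{\rm E}_X,\mathcal O^{\rm E}_X)\simeq\mathcal O^{\rm t}_X$
(see \cite{KS16}) gives
\begin{equation}\label{temp}
\Sol^{\rm t}_X(\M)\simeq\bfR\pi_*\rihom\bigl(\CC_{\{t\ge0\}},\Sol^{\rm E}_X(\M)\bigr).
\end{equation}
The right-hand side can be computed with any representative of $\Sol^{\rm E}_X(\M)$.

\begin{proof}[Proof of Theorem \ref{mainD}]
Uniform constructibility is a local property.
Fix $x\in X$, and let $K$ be a compact subanalytic neighborhood of $x$
contained in an open set over which \eqref{enh} is valid.
The maps $\pi$ and $q_3$ are proper.
By \eqref{enh}, \eqref{temp} and (J2), over the interior of $K$
the complex $\Sol^{\rm t}_X(\M)$ is presented by
$$F_a=\bfR\pi_*\rhom\bigl(\CC_{K\times[0,\infty)},\
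\CC_{K\times[a,\infty)}\conv\mathcal F_{K\times\mathsf P}\bigr),\qquad a\ge1.$$

The sheaves $\CC_{K\times[a,\infty)}$ form a uniform class of finite rank.
Indeed, $K\times[a,\infty)$ is the fiber over $p=1/a$ of the relatively compact subanalytic set
$$\{(y,t,p)\in X\times\mathsf P\times\RR\mid y\in K,\ t\in\RR,\ 0<p\le1,\ pt\ge1\}.$$
The $F_a$ are obtained from these sheaves, and from fixed constructible complexes over $K$,
by the operations of Lemma~\ref{lem-operations}.
So they form a uniform class of finite rank.
For a compact subanalytic neighborhood $K'$ of $x$ in the interior of $K$, (J1) gives
$$\CC_{K'}\otimes H^q\Sol^{\rm t}_X(\M)\simeq\indlim_a\CC_{K'}\otimes H^qF_a.$$
This proves the first assertion. The second follows from Theorem~\ref{mainC}.
\end{proof}

By Theorem~\ref{mainC}, the same conclusion holds for any object obtained from
tempered solution complexes of holonomic $\D$-modules by finitely many of the operations listed there,
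with $G$ being $\RR$-constructible.
We end with a uniform form of the finiteness theorem of \cite{Mor}.

\begin{corollary}
Let $\M\in\BDC_{\rm hol}(\D_X)$, and let $U\subset X\times\RR^m$
be a relatively compact subanalytic set with open fibers $U_p$.
Then the total dimension of the cohomology of $\bfR\Hom(\CC_{U_p},\Sol^{\rm t}_X(\M))$,
the complex of tempered holomorphic solutions of $\M$ on $U_p$,
is bounded independently of $p$.
\end{corollary}

\begin{proof}
The sheaves $\CC_{U_p}$ form a uniform class of finite rank.
Apply Theorem~\ref{mainD} and Corollary~\ref{cor-bound}.
\end{proof}

\end{document}
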